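\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\newcommand{\uu}{\mathcal U}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\kk}{\mathcal K}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\lb}{\mathord{\mbox{\tt [}}}
\newcommand{\rb}{\mathord{\mbox{\tt ]}}}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cy}[thm]{Corollary}
\newtheorem{prob}{Problem}

\begin{document}

\title{On the isomorphism problem for diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite semigroup presentation and a word determine a diagram group. The
isomorphism problem asks how to tell whether two such pairs give isomorphic
groups. We show that this problem is $\Sigma^1_1$-complete, and even that
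every $\Sigma^1_1$ equivalence relation on the natural numbers reduces to it.
So it has no algorithmic solution, and no effective list of transformations
of presentations accounts for all isomorphisms between diagram groups. This
remains true for locally soluble groups embeddable into R.\,Thompson's group
$F$. It also remains true for the diagram groups over one fixed finite
complete presentation. Along the way we prove an analogue of Higman's theorem
with isomorphism in place of embedding: every diagram group over a recursively
enumerable presentation is a diagram group over one fixed finite presentation.
\end{abstract}

\section*{Introduction}

The theory of diagram groups was developed by Kilibarda~\cite{Kil} and by Guba
and Sapir~\cite{GS97,GS99,GS06}. The group $\dd(\pp,w)$ is specified by a
semigroup presentation $\pp$ and a word $w$. When $\pp$ is finite, one can
compute in this group: its word problem is always solvable, and so is its
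conjugacy problem if $\pp$ has solvable word problem~\cite{GS97}.

It is much less clear how to recognize the group from the pair $(\pp,w)$. Very
different pairs may give the same group. The {\em isomorphism problem}, that
of determining when two pairs give isomorphic groups, is among the open
questions in Genevois' survey~\cite[Section~6]{Gen}, where several such
coincidences are collected. On the positive side, some Tietze-like
transformations are known to preserve the group~\cite{GS06}, and for a
complete presentation one can write down generators and relations of the
group~\cite{GS97}. On the negative side, Golan and Sapir~\cite{GoS} found a
closed subgroup of $F$, hence a diagram group, with undecidable conjugacy
problem.

Here we find the exact complexity of the isomorphism problem. It is as hard as
the isomorphism problem for arbitrary computable structures. This is much more
than undecidability. For instance, isomorphism of finitely presented groups is
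undecidable but recursively enumerable, by Tietze's theorem. For diagram
groups it is not even hyperarithmetical.

The paper is arranged as follows.

Section~\ref{Prelim} fixes the terminology and contains two lemmas about
diagrams.

In Section~\ref{Hig} we construct a finite presentation $\uu$ whose diagram
groups are, up to isomorphism, exactly the diagram groups over all recursively
enumerable presentations (Theorem~\ref{univ}). It follows that no non-trivial
property of diagram groups is decidable (Corollary~\ref{rice}).

In Section~\ref{Iso} we encode trees by iterated wreath products inside $F$
and prove the main result, Theorem~\ref{main}. Corollary~\ref{tietze} shows
that there is no analogue of Tietze's theorem for diagram groups.

One might suspect that all this is caused by the unsolvable word problem of
the semigroup. In Section~\ref{Compl} we show that it is not. The isomorphism
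problem has the same complexity over a fixed finite length-reducing complete
presentation (Theorem~\ref{complete}).

We use several known devices. Machines are written as semigroup relations in
the manner of Post~\cite{Post}, and Section~\ref{Compl} uses Bennett's
idea~\cite{Ben} of recording the history of a computation. Khoussainov, Nies,
Rubin and Stephan~\cite{KNRS} used configuration graphs of machines to prove
that isomorphism of automatic structures is $\Sigma^1_1$-complete. The
relations which produce a wreath product with $\zz$ come from the diagram
products of Guba and Sapir~\cite{GS99}. The hardness of the isomorphism
problem for trees is quoted from~\cite{FFHKMM}. What we have to add is a way
of running machines that changes the diagram group only as prescribed.

\section{Preliminaries}
\label{Prelim}

A {\em presentation} $\pp=\langle\,\Sigma\mid u_r=v_r\ (r\in R)\,\rangle$
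consists of an alphabet and a family of pairs of non-empty words. As
in~\cite{GS06}, it is convenient to allow repeated relations and relations
$u=u$. We call $\pp$ {\em ordinary} if it has no relation $u=u$ and no two of
its relations coincide up to the order of their sides. The finite
presentations in our theorems are ordinary.

The {\em Squier complex} $\kk(\pp)$ has the non-empty words as vertices. For
every $r\in R$ and all words $p,q$ it has an edge from $pu_rq$ to $pv_rq$. For
every word $pu_rqu_st$ with two distinguished disjoint occurrences of left
sides it has a square, bounded by the two ways of making both replacements. A
$(u,v)$-diagram over $\pp$, considered up to insertion and removal of dipoles,
is the same thing as a homotopy class of paths from $u$ to $v$
\cite{Kil,GS97}. Thus the {\em diagram group} is
$$
\dd(\pp,w)=\pi_1(\kk(\pp),w).
$$
We write $\varepsilon(u)$ for the trivial $(u,u)$-diagram, $\circ$ for
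composition, and $+$ for placing diagrams side by side. These operations
satisfy
$(\Delta_1\circ\Delta_2)+(\Delta_3\circ\Delta_4)=
(\Delta_1+\Delta_3)\circ(\Delta_2+\Delta_4)$.

Let $f$ be a homomorphism from $\Sigma^+$ to the free semigroup on the
alphabet of another presentation $\pp'$. Suppose that an
$(f(u_r),f(v_r))$-diagram $\Delta_r$ over $\pp'$ is chosen for every $r$. Send
the edge $(p,r,q)$ to $\varepsilon(f(p))+\Delta_r+\varepsilon(f(q))$. By the
identity above, boundaries of squares go to trivial diagrams. So we get a map
on diagrams which preserves $\circ$ and $+$. We call it a {\em substitution}.

The next lemma is a version of the Tietze-like transformations
of~\cite{GS06}, with infinitely many letters eliminated at once.

\begin{lm}
\label{elim}
Let $\qq$ be a presentation with alphabet $\Sigma\sqcup Y$. Suppose that its
relations consist of a family $S$ and of one relation $y=t_y$, written in
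either order, for each $y\in Y$. Suppose that the letters have heights in
$\nn$ such that all letters of $t_y$ are lower than $y$. Define a homomorphism
$\pi\colon(\Sigma\cup Y)^+\to\Sigma^+$ by $\pi(x)=x$ for $x\in\Sigma$ and
$\pi(y)=\pi(t_y)$ for $y\in Y$. Let $\pp$ have alphabet $\Sigma$ and one
relation $\pi(u)=\pi(v)$ for each relation $u=v$ in $S$. Then
$\dd(\qq,w)\cong\dd(\pp,w)$ for all $w\in\Sigma^+$.
\end{lm}

\prf Let $C_y$ be the $(y,t_y)$-cell. By induction on height define
$(u,\pi(u))$-diagrams $\Theta_u$ over $\qq$:
$$
\Theta_x=\varepsilon(x)\ \ (x\in\Sigma),\qquad
\Theta_y=C_y\circ\Theta_{t_y}\ \ (y\in Y),\qquad
\Theta_{uv}=\Theta_u+\Theta_v.
$$
Let $\Phi$ be the substitution which acts as $\pi$ on words, makes every $C_y$
trivial, and sends each cell from $S$ to the corresponding cell of $\pp$. Let
$\Psi$ be the substitution which is the inclusion on words and sends
$\Phi(C)$, for a $(u,v)$-cell $C$ from $S$, to
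$\Theta_u^{-1}\circ C\circ\Theta_v$.

All $\Phi(\Theta_u)$ are trivial, so $\Phi\Psi$ is the identity. Further,
$\Psi\Phi(\Delta)=\Theta_u^{-1}\circ\Delta\circ\Theta_v$ for every
$(u,v)$-diagram $\Delta$ over $\qq$. Indeed, this holds for cells and trivial
diagrams, and it is preserved by $\circ$, $+$ and inversion. Since $\Theta_w$
is trivial for $w\in\Sigma^+$, the maps $\Phi$ and $\Psi$ are mutually inverse
on $(w,w)$-diagrams.
\eop

For example, a relation $u=v$ may be replaced by $u=y$, $y=y'$, $y'=v$ with
new letters $y,y'$. So a finite presentation can be made ordinary without
changing the groups based at words in its original alphabet.

We regard $F$ as the group of piecewise linear increasing homeomorphisms of
$[0,1]$ with finitely many breakpoints, all dyadic, and slopes in $2^{\zz}$
\cite{CFP}. It is the diagram group over $\langle\,x\mid x=xx\,\rangle$ with
base $x$ \cite{GS97}.

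Call $\pp$ a {\em tree presentation} if every relation has the form $x=yz$ for
letters $x,y,z$, and different relations have different left sides and
different right sides. Given a letter $g$, label $[0,1]$ by $g$. Whenever an
interval has label $x$ and $x=yz$ is a relation, label its left half by $y$
and its right half by $z$. A subdivision of $[0,1]$ into finitely many
labelled intervals is {\em admissible} for $f\in F$ if $f$ maps each piece
linearly onto an interval with the same label. The following fact is known;
see~\cite{GoS}. The argument is that of~\cite[Section~5]{GS99}.

\begin{lm}
\label{treepres}
If $\pp$ is a tree presentation, then $\dd(\pp,g)$ is isomorphic to the group
of all $f\in F$ that have an admissible subdivision.
\end{lm}

\prf Erasing labels gives a homomorphism to $F$. If two cells form a dipole
after the erasing, then they share a whole left side or a whole right side. So
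they belong to the same relation and formed a dipole before. Hence the
homomorphism is injective. In a reduced diagram no $(yz,x)$-cell is followed
by a cell which splits its bottom edge. So the diagram equals
$\Delta_1\circ\Delta_2^{-1}$, where $\Delta_1,\Delta_2$ contain splitting
cells only. Such pairs $\Delta_1,\Delta_2$ correspond exactly to pairs of
subdivisions with the same sequence of labels.
\eop

For recursion theory we refer to~\cite{Rog}. A set is $\Sigma^1_1$ if it is
defined by an arithmetical formula preceded by an existential quantifier over
functions. An equivalence relation $E$ {\em reduces} to $E'$ if there is a
computable function $f$ with $m\,E\,n\iff f(m)\,E'f(n)$. We call a
$\Sigma^1_1$ equivalence relation {\em universal} if every $\Sigma^1_1$
equivalence relation on $\nn$ reduces to it. A universal relation is
$\Sigma^1_1$-complete as a set of pairs: for a $\Sigma^1_1$ set $S$, consider
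the relation whose classes are $\{0\}\cup(S+1)$ and singletons. In particular,
it is not hyperarithmetical.

A {\em tree} is a set of finite sequences of natural numbers which is closed
under taking prefixes. Isomorphisms of trees preserve the root. For a tree $T$
and $i\in\nn$ put $T_i=\{\,v\mid iv\in T\,\}$. We use the following theorem of
Fokina, Friedman, Harizanov, Knight, McCoy and Montalb\'an.

\begin{thm}[\cite{FFHKMM}]
\label{trees}
For every $\Sigma^1_1$ equivalence relation $E$ on $\nn$ there is a uniformly
recursively enumerable sequence of non-empty trees $T(n)$ such that
$m\,E\,n$ if and only if $T(m)\cong T(n)$.
\end{thm}

For finite $\pp$, the reduced $(w,w)$-diagrams form a decidable set with
computable multiplication, uniformly in $(\pp,w)$. So isomorphism of diagram
groups over finite presentations is a $\Sigma^1_1$ equivalence relation, and
only lower bounds remain to be proved.

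\section{A Universal Finite Presentation}
\label{Hig}

Let $\varphi_0,\varphi_1,\ldots$ be a standard list of the partial computable
functions from $\nn$ to pairs of non-empty words in $x_0,x_1,\ldots\,$. Let
$\pp_e$ be the presentation on these letters which has one relation
$\varphi_e(n)$ for each $n$ in the domain of $\varphi_e$. Every recursively
enumerable presentation can be listed without repetitions. So it is one of the
$\pp_e$, apart from unused letters, which do not affect its diagram groups.

By Higman's theorem~\cite{Hig}, recursively presented groups embed into
finitely presented ones. For diagram groups one can keep the group itself.

\begin{thm}
\label{univ}
There are a finite ordinary presentation $\uu$ and a computable map
$(e,w)\mapsto w^{(e)}$ such that
$\dd(\uu,w^{(e)})\cong\dd(\pp_e,w)$ for all $e$ and all non-empty words $w$.
\end{thm}

\prf Each letter of $\pp_e$ will be replaced by a short tape with its own
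head. Adjacent tapes may unite, guess the number of a relation, and check the
guess. Wrong guesses and backward steps of the machine will only add trees,
which Lemma~\ref{elim} removes.

\medskip
1) {\em The machine.} Take a finite tape alphabet $\Gamma$ containing
$0,1,\#,\ast$, two brackets $\lb,\rb$, and a finite set $Q$ of states. A
{\em block} is a word $\lb\alpha q\beta\rb$, where $\alpha,\beta\in\Gamma^*$
and the {\em head} $q$ is either in $Q$ or one of three further letters
$\sigma,\rho,\gamma$.

A {\em rule} has a left side $cqd$ with $q\in Q$, $c\in\Gamma\cup\{\lb\}$,
$d\in\Gamma\cup\{\rb\}$. Its right side is a word $\alpha q'\beta$ with
$q'\in Q$ and $\alpha,\beta\in\Gamma^*$, preceded by $\lb$ if $c=\lb$ and
followed by $\rb$ if $d=\rb$. A {\em machine} is a finite set of rules with
different left sides. This is a deterministic Turing machine which can also
insert and delete cells.

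For $u=x_{i_1}\ldots x_{i_k}$, $k\ge1$, put
$$
c_e(u)=0^{e+1}1^{i_1+1}\#\cdots\#\,0^{e+1}1^{i_k+1}.
$$
Fix a machine with a state $q_0$ which behaves as follows on the blocks
$\lb Wq_0\rb$, $W\in\Gamma^*$.

\begin{itemize}
\item[(a)] If $W$ is not of the form $c_e(u)\,{\ast}^m$, it halts in a state
$q_{\rm no}$.
\item[(b)] Let $W=c_e(u)\,{\ast}^m$. Suppose that $\varphi_e(n)$ is defined,
and either $m=2n$ and $u$ is its left side, or $m=2n+1$ and $u$ is its right
side. Then the machine halts at the block $\lb 0^{e+1}1^{n+1}q_{\rm yes}\rb$.
\item[(c)] In all other cases it runs forever, through blocks of unbounded
length. From some moment on, these blocks begin with $\lb W$ followed by a
special separating letter.
\end{itemize}

Such a machine exists. It checks the form of $W$, writes the separator, and
computes $\varphi_e(\lfloor m/2\rfloor)$ to the right of it, adding one cell
to a counter at each step. If the computation ends and the comparison with $u$
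succeeds, it cleans the tape and halts. If the comparison fails, it goes on
adding cells.

Join each block with head in $Q$ to its successor, if there is one. In this
graph every vertex has at most one outgoing edge. So two blocks lie in one
component exactly when their runs meet, and a component contains a cycle only
if its runs are eventually periodic. Fix $e$ and call the blocks
$$
S(u,m)=\lb c_e(u)\,{\ast}^m q_0\rb
$$
{\em starting}. By (a)--(c), the component of a starting block has no cycles.
In case (c), no other block of this component ends with $q_0\rb$. In case (b),
exactly two of its blocks end with $q_0\rb$. They are $S(u,2n)$ and
$S(v,2n+1)$, where $\varphi_e(n)=(u,v)$.

\medskip
2) {\em The presentation.} The relations of $\uu$ are the rules of the machine
together with
\begin{equation}
\label{aux}
\begin{gathered}
\lb\sigma=\lb\rho,\qquad \rho0=0\rho,\qquad \rho1=1\rho,\qquad
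\rho\rb\lb\sigma=\#\rho,\\
1\rho\rb=1\gamma\rb,\qquad \gamma\rb={\ast}\gamma\rb,\qquad
\gamma\rb=q_0\rb.
\end{gathered}
\end{equation}
They do not depend on $e$. The word $w^{(e)}$ is obtained from $w$ by
replacing each $x_i$ with $X_i=\lb\sigma c_e(x_i)\rb$.

Let ${\cal B}$ be the set of blocks of the following four kinds:
\begin{itemize}
\item the {\em idle} blocks $X_i$;
\item the {\em collecting} blocks $\lb\alpha\rho\beta\rb$, where
$\alpha\beta=c_e(u)$ for some $u$ and $\beta$ does not contain $\#$;
\item the {\em guessing} blocks $\lb c_e(u)\,{\ast}^m\gamma\rb$, $m\ge0$;
\item the {\em working} blocks, that is, all blocks in the components of the
starting blocks.
\end{itemize}
A relation of $\uu$, applied in either direction, takes a product of blocks
from ${\cal B}$ to another such product. For the rules this holds by the
definition of working blocks. For the last relation in~(\ref{aux}) it holds
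because a working block ending with $q_0\rb$ is a starting block. For the
other relations it is seen from the list.

Let $\qq$ be the presentation with alphabet ${\cal B}$ which has one relation
for each application of a relation of $\uu$ to a block, or, in the case of
$\rho\rb\lb\sigma=\#\rho$, to a pair of blocks. A product of blocks factors
into blocks uniquely. So the $1$-skeleton of $\kk(\qq)$ is identified with a
union of components of the $1$-skeleton of $\kk(\uu)$.

The squares agree as well. An occurrence of a side of a relation of $\uu$ in a
product of blocks contains the head of every block that it meets. Hence two
such occurrences are disjoint if and only if they meet disjoint sets of
blocks. We conclude that
\begin{equation}
\label{blocks}
\dd(\uu,w^{(e)})\cong\dd(\qq,w^{(e)}).
\end{equation}

3) {\em Elimination.} We apply Lemma~\ref{elim} to $\qq$, taking the idle
blocks for $\Sigma$.

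Let $y$ be a collecting, guessing or starting block. Then $y$ is the right
side of exactly one relation of $\qq$ coming from~(\ref{aux}); it is
determined by the head of $y$ and the letter before the head. We take this
relation for $t_y=y$. This uses every relation coming from~(\ref{aux}) exactly
once.

The remaining relations are the edges of the components of the starting
blocks. In each component with two starting blocks choose one edge of the path
between them. Let $S$ consist of the chosen edges. After their removal, each
component is a graph without cycles which contains exactly one starting block.
For any other working block $y$, let $t_y$ be its neighbour in the direction
of that starting block. This uses every edge outside $S$ exactly once.

Give idle blocks height $0$, the block $\lb\alpha\rho\beta\rb$ height
$|\alpha|+1$, and the block $\lb W\gamma\rb$ height $|W|+2$. Give a working
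block at distance $d$ from its starting block $\lb Wq_0\rb$ height $|W|+3+d$.
Then the hypotheses of Lemma~\ref{elim} hold.

Identify $X_i$ with $x_i$. The homomorphism $\pi$ sends $S(u,m)$ to $u$. It
also sends to $u$ every working block still connected with $S(u,m)$ after the
removal of $S$. There is one edge in $S$ for each $n$ in the domain of
$\varphi_e$, and $\pi$ turns it into the relation $\varphi_e(n)$, up to the
order of the sides. Thus $\dd(\qq,w^{(e)})\cong\dd(\pp_e,w)$. Together
with~(\ref{blocks}) this gives the required isomorphism. Finally, make $\uu$
ordinary as explained after Lemma~\ref{elim}.
\eop

For example, the simple group $F'$ is a diagram group over an infinite
recursive presentation~\cite[Section~5]{GS99}. So it is a diagram group over
$\uu$. We also get an analogue of Rice's theorem.

\begin{cy}
\label{rice}
Suppose that a property of groups is invariant under isomorphism and holds for
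some, but not all, diagram groups over finite presentations. Then no algorithm
decides, given $w$, whether $\dd(\uu,w)$ has this property.
\end{cy}

\prf Choose a finite $\pp$ and a word $u$ such that exactly one of the groups
$\dd(\pp,u)$ and $1$ has the property. Given a Turing machine, we can compute
an index $e$ such that $\pp_e$ has the relations of $\pp$ if the machine
halts, and no relations otherwise. Then $\dd(\uu,u^{(e)})$ is isomorphic to
$\dd(\pp,u)$ in the first case and is trivial in the second.
\eop

In particular, the triviality problem, also listed in~\cite{Gen}, is
undecidable.

\section{The Isomorphism Problem}
\label{Iso}

For every finite sequence $v$ of natural numbers take letters $g_v$, $a_v$,
$b_v$ and $s_{v,i}$ ($i\ge0$). For a tree $T$ let $\pp_T$ be the presentation
on all these letters with relations
$$
g_v=a_vb_v,\qquad a_v=a_vs_{v,0},\qquad b_v=s_{v,0}b_v,\qquad
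s_{v,i}=g_{vi}s_{v,i+1},
$$
where $v\in T$ and $i\ge0$. The second and third relations are those used
in~\cite{GS99} to form a wreath product with $\zz$. Clearly $\pp_T$ is a tree
presentation. Let $G(T)\le F$ be the group given by Lemma~\ref{treepres} for
the letter $g_\emptyset$. If $T$ is empty, then $G(T)=1$. All wreath products
below are restricted.

\begin{lm}
\label{wreath}
If $T$ is not empty, then
$G(T)\cong\bigl(\bigoplus_{i\ge0}G(T_i)\bigr)\wr\zz$.
\end{lm}

\prf We omit the subscript $\emptyset$. The intervals $[0,2^{-k}]$ and
$[1-2^{-k},1]$, $k\ge1$, have labels $a$ and $b$. The intervals with label
$s_0$ tile $(0,1)$. Number them from left to right as $J_n$, $n\in\zz$, with
$J_0=[1/4,1/2]$. For each $i$, the interval $J_n$ contains exactly one
interval $S_{n,i}$ with label $s_i$, and it has the same right end as $J_n$.
The left half $J_{n,i}$ of $S_{n,i}$ carries a copy of the labelling defined
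by $T_i$, with $i$ prefixed to all sequences. Apart from $[0,1]$, there are no
other labelled intervals.

Let $t$ map $[0,1/4]$, $[1/4,1/2]$, $[1/2,1]$ linearly onto $[0,1/2]$,
$[1/2,3/4]$, $[3/4,1]$. Both triples have labels $a,s_0,b$, so $t\in G(T)$.
This element maps each $J_n$ linearly onto $J_{n+1}$.

Let $f\in G(T)$. An admissible subdivision remains admissible if we halve a
piece whose label is the left side of a relation. So, given $n$, we may assume
that $J_n$ is a union of pieces. The last of them is some $S_{n,i}$, and its
image is some $S_{n',i}$. Therefore $f$ and $f^{-1}$ preserve the set of
endpoints of the intervals $J_n$. Hence $G(T)=B\rtimes\langle t\rangle$, where
$B$ consists of the elements preserving every $J_n$.

Now let $f\in B$, and take an admissible subdivision with at least two pieces.
The pieces labelled $a$, $b$ or $s_i$ are fixed pointwise. Any other piece
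lies in some $J_{n,i}$. Its label determines $i$, so its image lies in the
same $J_{n,i}$. Thus $f$ is supported on finitely many intervals $J_{n,i}$,
and on each of them it is a rescaled element of $G(T_i)$. Conversely, every
such map belongs to $B$. So $B$ is the direct sum of copies $G_{n,i}$ of the
groups $G(T_i)$, and $t$ shifts the index $n$.
\eop

Our trees may have infinite branches, so the next lemma cannot be proved by
induction alone.

\begin{lm}
\label{rigid}
For non-empty trees, $G(T)\cong G(T')$ if and only if $T\cong T'$.
\end{lm}

\prf Let $\theta\colon T\to T'$ be an isomorphism. Put $I_\emptyset=[0,1]$,
and let $I_{vi}$ be the rescaled copy of $J_{0,i}$ in $I_v$. Let $t_v$ be the
copy of $t$ supported on $I_v$. For trees of finite height, Lemma~\ref{wreath}
and induction show that the elements $t_v$, $v\in T$, generate $G(T)$, and
that $t_v\mapsto t_{\theta(v)}$ extends to an isomorphism. In general, an
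element of $G(T)$ involves finitely many relations. So $G(T)$ is the
increasing union of the groups of the truncations of $T$. The isomorphisms for
the truncations agree, and their union maps $G(T)$ onto $G(T')$.

For the converse, note that $G(T)\cong\zz$ if $T$ has one vertex. Suppose that
$T$ has more than one vertex, and write $G=G(T)=B\rtimes\langle t\rangle$ as
above. An element outside $B$ shifts supports, so it commutes with no
non-trivial element of $B$. Hence its centralizer is cyclic. The centralizer
of an element of $B$ contains infinitely many non-trivial summands $G_{n,i}$
and is not cyclic. So $B$ is determined by the abstract group $G$, and $G$ has
trivial centre. Also $G$ is directly indecomposable, because a direct product
of two non-trivial torsion-free groups has no cyclic centralizers.

It follows that the centre $Z(B)$ is the sum of those $G_{n,i}$ for which the
child $i$ of the root is a leaf. So the number of such children is the rank of
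the free abelian group $Z(B)/[Z(B),G]$. The group $B/Z(B)$ is the direct sum
of the other non-trivial $G_{n,i}$. They are centreless and directly
indecomposable.

A decomposition into such summands is unique. Indeed, let
$\bigoplus X_j=\bigoplus Y_k$ be two of them, and let $x\in X_j$. The
component of $x$ in $Y_k$ commutes with everything that commutes with $x$, in
particular with all $X_{j'}$, $j'\ne j$. So it belongs to $X_j$. Hence
$X_j=\bigoplus_k(X_j\cap Y_k)$, and $X_j$ lies in one $Y_k$. By symmetry the
summands coincide.

The orbits of $G$ on the set of summands of $B/Z(B)$ correspond to the
children of the root which are not leaves. We have shown that if
$G(T)\cong G(T')$, then there is a bijection $i\mapsto i'$ between the
children of the two roots such that $G(T_i)\cong G(T'_{i'})$. Apply this
statement to each pair $T_i,T'_{i'}$, and continue. Level by level, we obtain
an isomorphism $T\to T'$.
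\eop

\begin{thm}
\label{main}
Isomorphism of diagram groups over finite presentations is a universal
$\Sigma^1_1$ equivalence relation. More precisely, for every $\Sigma^1_1$
equivalence relation $E$ on $\nn$ there is a computable sequence of words
$w_n$ such that
$$
m\,E\,n\iff\dd(\uu,w_m)\cong\dd(\uu,w_n).
$$
All the groups $\dd(\uu,w_n)$ are locally soluble and embed into $F$.
\end{thm}

\prf Take the trees $T(n)$ from Theorem~\ref{trees}. The presentations
$\pp_{T(n)}$ are uniformly recursively enumerable. So Theorem~\ref{univ} gives
a computable sequence of words $w_n$ with $\dd(\uu,w_n)\cong G(T(n))$. The
equivalence follows from Lemma~\ref{rigid}. The group of a tree of finite
height is soluble by Lemma~\ref{wreath}, and $G(T(n))$ is an increasing union
of such groups.
\eop

\begin{cy}
\label{tietze}
{\rm(1)} There is no recursively enumerable, or even hyperarithmetical, set of
moves on pairs $(\pp,w)$ with $\pp$ finite such that two pairs give isomorphic
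groups exactly when a finite sequence of moves connects them.

{\rm(2)} There are words $u,v$ such that $\dd(\uu,u)$ and $\dd(\uu,v)$ are
isomorphic, but no isomorphism between them is computable.
\end{cy}

\prf The equivalence relation generated by a hyperarithmetical relation is
hyperarithmetical. The existence of a computable isomorphism is an
arithmetical condition. By Theorem~\ref{main}, neither can coincide with the
isomorphism relation.
\eop

\section{Complete Presentations}
\label{Compl}

Suppose that the two sides of each relation have different lengths, and that
replacing long sides by short sides is a confluent rewriting system. Then the
presentation is called {\em length-reducing complete}. If it is also finite,
its word problem is solvable in linear time~\cite{BO}. So all its diagram
groups have solvable conjugacy problem~\cite{GS97}.

\begin{thm}
\label{complete}
There is a finite ordinary length-reducing complete presentation $\cc$ such
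that the relation $\dd(\cc,u)\cong\dd(\cc,v)$ on words is a universal
$\Sigma^1_1$ equivalence relation.
\end{thm}

We need another family of groups. For a non-empty tree $T$, let $T^+$ be
obtained by attaching two new leaves to every vertex. Let $A(T)$ be the
right-angled Artin group generated by the vertices of $T^+$ other than the
root, in which two generators commute if one is an ancestor of the other.
(Finitely generated groups of this kind were studied by Droms~\cite{Dr}.) From
the presentation we see that
\begin{equation}
\label{free}
A(T)\cong\zz\ast\zz\ast
\mathop{\mbox{\Large$\ast$}}_{i:\,T_i\ne\emptyset}
\bigl(\zz\times A(T_i)\bigr).
\end{equation}

\begin{lm}
\label{raag}
$A(T)\cong A(T')$ if and only if $T\cong T'$.
\end{lm}

\prf One direction is clear. By~(\ref{free}), every $A(T)$ is a non-trivial
free product, so it has trivial centre. Hence each factor $\zz\times A(T_i)$
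is non-cyclic and has centre $\zz$. In particular, it is freely
indecomposable, and its quotient by the centre is $A(T_i)$. By Kurosh's
theorem~\cite[\S35]{Kur}, in two decompositions of a group into freely
indecomposable factors, the factors which are not infinite cyclic correspond
bijectively under conjugation. So an isomorphism $A(T)\cong A(T')$ gives a
bijection $i\mapsto i'$ between the children of the roots with
$A(T_i)\cong A(T'_{i'})$. Now continue level by level, as in
Lemma~\ref{rigid}.
\eop

\noindent{\bf Proof of Theorem~\ref{complete}.}
1) {\em The machine.} We use a nondeterministic Turing machine whose head
stands between cells and reads a cell by crossing it. Each state faces either
left or right. The instructions have the forms
$$
\begin{array}{lll}
qa\to bq',\quad& q\rb\to q'\diamond\rb\quad&(q\mbox{ faces right}),\\
aq\to q'b,& \lb q\to\lb q'&(q\mbox{ faces left}),
\end{array}
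$$
where $a,b$ and the blank $\diamond$ belong to the tape alphabet $\Gamma$.
Such a machine imitates a usual one: to reverse its direction, it crosses the
last cell again without changing it. Some instructions of the form
$\lb q\to\lb q'$ are called {\em signals}.

The machine starts at $\kappa_e=\lb q_01^e\rb$, where $q_0$ faces right and
$e$ is an index of a non-empty recursively enumerable tree $T$. It stores a
vertex $v$, at first the root, and makes one of the following choices. In each
of two distinct ways, it may signal once and halt. Or it may guess a number
$i$ by counting up and stopping, and wait deterministically until $vi$ is
enumerated into $T$. It then replaces $v$ by $vi$, signals once, and makes the
next choice. Consider the empty run and all finite runs that end with a
signal, ordered by extension. They form a tree isomorphic to $T^+$.

\medskip
2) {\em The presentation.} Take a letter $h_I$ for every instruction $I$, and
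one more letter $k$. Let $H$ be the set of these {\em history letters}. The
alphabet of $\cc$ consists of the states, the brackets, the set
$\Gamma\cup H$, a barred copy of $\Gamma\cup H$, and three letters $x,y,z$.
For a state $q$ and $h\in H$ put
$$
\langle q,h\rangle=\bar hq\ \mbox{ if $q$ faces right},\qquad
\langle q,h\rangle=qh\ \mbox{ if $q$ faces left}.
$$
So the history letter stands behind the state. Each instruction $I$ gives one
relation, according to its form:
\begin{equation}
\label{instr}
\begin{array}{ll}
qa=\bar b\,\langle q',h_I\rangle,\qquad&
q\rb=\langle q',h_I\rangle\diamond\rb,\\[2pt]
\bar aq=\langle q',h_I\rangle\,b,&
\lb q=\omega_I\,\lb\langle q',h_I\rangle.
\end{array}
\end{equation}
Here $\omega_I=xz$ if $I$ is a signal, and $\omega_I$ is empty otherwise. For
all states $q$ and all $h\in H$ we add
\begin{equation}
\label{skip}
qh=\bar h\,\langle q,k\rangle\ \ (q\mbox{ faces right}),\qquad
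\bar hq=\langle q,k\rangle\,h\ \ (q\mbox{ faces left}).
\end{equation}
Finally we add $x=xy$ and $z=yz$. In every relation the right side is the
longer one.

Let us examine the overlaps of right sides. A right side in~(\ref{instr})
or~(\ref{skip}) contains exactly one state. The letters before it are barred
or belong to $\{\lb,x,z\}$, and the letters after it belong to
$\Gamma\cup H\cup\{\rb\}$. So two occurrences of such sides with states in
different positions are disjoint. If the states are in the same position, the
occurrences coincide and belong to the same relation. Indeed, the history
letter behind the state either names the instruction or is $k$, and in the
latter case the next letter behind it names $h$. The words $xy$ and $yz$
overlap no other right side except each other, in $xyz$, and both reductions
of $xyz$ give $xz$. Hence $\cc$ is ordinary and length-reducing complete.

\medskip
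3) {\em The Squier complex.} Call a word a {\em position} if it is obtained
from $\kappa_e$ by applying (\ref{instr}) and (\ref{skip}) from left to right
and discarding the words $\omega_I$. By the previous paragraph, each position
other than $\kappa_e$ comes from exactly one position in exactly one way. The
word $\kappa_e$ has no history letters, so no step leads to it. Thus the
positions form a rooted tree.

If the state in a position faces a history letter, the only step forward is
given by~(\ref{skip}). After finitely many such steps the state faces a tape
letter or a bracket. Then the steps forward correspond exactly to the
applicable instructions. So the positions produced by signals, together with
$\kappa_e$, form a copy of $T^+$ under the ancestor relation.

It follows that the vertices of the component of $\kappa_e$ in $\kk(\cc)$ are
the words
\begin{equation}
\label{words}
(xy^{n_1}z)\cdots(xy^{n_j}z)\,\kappa\qquad(n_1,\ldots,n_j\ge0),
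\end{equation}
where $\kappa$ is a position and $j$ is the number of signals on the way from
$\kappa_e$ to $\kappa$. For a position $\lambda$, let $K_\lambda$ be the
subcomplex spanned by the words~(\ref{words}) in which $\kappa$ is $\lambda$
or its descendant, and $j$ counts only the signals after $\lambda$. Let $L$ be
the component of $xz$. Its vertices are the words $xy^nz$, consecutive
vertices are joined by two edges, and the squares identify consecutive loops.
So $\pi_1(L)\cong\zz$; see~\cite[Section~2]{GS99}.

The positions reached from $\lambda$ without signals span a tree in
$K_\lambda$. Let $\mu$ range over the positions reached from this tree by one
signal. The edge of this signal ends at $xz\mu$. Beyond it lie the words
$\ell w$, where $\ell$ is a vertex of $L$ and $w$ is a vertex of $K_\mu$.
They span the $2$-skeleton of $L\times K_\mu$. These subcomplexes are
disjoint, and each is joined to the tree by its signal edge alone. No square
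contains a vertex of the tree, since a position has only one state and none of
the letters $x,y,z$. Therefore
$$
\pi_1(K_\lambda)\cong
\mathop{\mbox{\Large$\ast$}}_{\mu}\bigl(\zz\times\pi_1(K_\mu)\bigr).
$$

The same decomposition applies to the subcomplexes defined by a bound on $j$.
By induction, the part of $K_{\kappa_e}$ with $j\le n$ has as its fundamental
group the right-angled Artin group on the vertices of $T^+$ of depths
$1,\ldots,n$, with ancestors commuting with descendants. The generator of a
vertex is the loop in the copy of $L$ created by its signal, joined to the
base by the path of forward steps. These generators do not depend on $n$.
Passing to the union, we obtain $\dd(\cc,\kappa_e)\cong A(T)$. It remains to
apply Lemma~\ref{raag} and Theorem~\ref{trees}.
\eop

In this paper a diagram group is given by a finite semigroup presentation and
a word. Infinitely generated groups are essential in Theorems~\ref{main}
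and~\ref{complete}, since isomorphism of finitely generated computable groups
is arithmetical. The proof of Corollary~\ref{rice} shows that the problem
remains undecidable even when the groups are known to be trivial or infinite
cyclic. Our methods do not apply if finite group presentations are supplied as
well.

\begin{prob}
Is the isomorphism problem decidable for finitely presented diagram groups
given by finite group presentations?
\end{prob}

The groups in Theorem~\ref{main} embed into $F$, but $\uu$ is not a tree
presentation.

\begin{prob}
Is isomorphism of diagram groups over finite tree presentations a universal
$\Sigma^1_1$ equivalence relation?
\end{prob}

\end{document}
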